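\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{stp}{Step}
\numberwithin{equation}{section}

\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title{An elementary proof of the non-commutative\\ Khintchine inequalities for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier and Ricard showed that the lower non-commutative Khintchine inequality for an orthonormal sequence passes from one exponent $q\in(1,2)$ to all the smaller ones, including those below $1$. We give a short proof, which consists in compressing the series by spectral projections and summing geometric series. The H\"older type inequality at the heart of their argument is not needed. We give a separate elementary proof of that inequality too, with the same exponents.
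\end{abstract}

2020 MSC 46L51, 46L52, 46L07, 47B10
\bigskip

Let $(M,\tau)$ be a von Neumann algebra with a normal faithful semifinite trace, and let $0<p\le2$. For a finite sequence $x=(x_k)$ in $L_p(\tau)$ put
\[
\|x\|_{p,\col}=\Big\|\Big(\sum x_k^*x_k\Big)^{\frac12}\Big\|_p,\qquad
\|x\|_{p,\row}=\Big\|\Big(\sum x_kx_k^*\Big)^{\frac12}\Big\|_p,
\]
\[
|||x|||_p=\inf_{x=a+b}\big\{\|a\|_{p,\col}+\|b\|_{p,\row}\big\}.
\]
The first two quantities are the $L_p$-quasi-norms of a column matrix and of a row matrix, so the third is also a quasi-norm. If $(r_k)$ denotes the Rademacher functions, the non-commutative Khintchine inequalities say that $|||x|||_p$ is equivalent to $(\int\|\sum r_k(t)x_k\|_p^p\,dt)^{1/p}$. The difficult half is
\begin{equation}\label{kh}
|||x|||_p\le\beta_p\Big(\int\Big\|\sum r_k(t)x_k\Big\|_p^p\,dt\Big)^{\frac1p}.
\end{equation}

Lust-Piquard \cite{LP} obtained \eqref{kh} for $p>1$, and Lust-Piquard and Pisier \cite{LPP} for $p=1$. Pisier \cite{P} adapted Maurey's extrapolation method to this setting and reduced the case $p<1$ to an estimate for anticommutators. Pisier and Ricard \cite{PR} then settled the question by proving a H\"older type inequality, stated below as Theorem \ref{holder}. Its proof uses the complex uniform convexity of $L_p(\tau)$ and complex interpolation below the exponent $1$. To pass from it to \eqref{kh} one also needs bounds on Schur multipliers.

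The later approaches that we know also go through anticommutators. Ricard obtained sharper estimates by means of Schur multipliers on $L_p$ for $p<1$ in \cite{R1}, and by a variant of the uniform convexity argument in \cite{R2}, where an algebraic proof for integer powers is also mentioned. Cadilhac \cite{C} combined \cite{R1} with a factorization of the coefficients to get a new proof for free variables. That proof requires a Khintchine inequality in $L_\infty$, so it excludes the Rademacher functions.

In \S\ref{sec1} we prove the extrapolation theorem of \cite{P,PR} directly, for general orthonormal sequences and for all $0<p<q<2$ at once. We use no complex analysis, no uniform convexity and no Schur multiplier outside $L_2$. The step that used to be difficult becomes an inequality between real numbers, because compressing an operator decreases all its singular numbers. In \S\ref{sec2}, which is independent of \S\ref{sec1} and is not needed for \eqref{kh}, we deduce the H\"older type inequality of \cite{PR} from a computation in $L_2$.

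We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents involved. Our background consists of the following standard facts, for which we refer to \cite{FK}. The singular numbers of a $\tau$-measurable operator $y$ are
\[
\mu_t(y)=\min\{\lambda\ge0\mid \tau(1_{(\lambda,\infty)}(|y|))\le t\}\qquad(t>0).
\]
They satisfy $\mu_t(y^*)=\mu_t(y)$ and $\|y\|_p=\|\mu(y)\|_{L_p(0,\infty)}$ for $0<p\le\infty$. With $\mu_0(y)=\|y\|_\infty$, we have
\begin{equation}\label{mu}
\mu_{t+u}(y+z)\le\mu_t(y)+\mu_u(z),\qquad \mu_{t+u}(yz)\le\mu_t(y)\mu_u(z).
\end{equation}
H\"older's inequality holds for all positive exponents, and
\begin{equation}\label{tri}
\|y+z\|_p^p\le\|y\|_p^p+\|z\|_p^p\qquad(0<p\le1).
\end{equation}

\section{The Khintchine inequalities for $\pmb{0<p<2}$}\label{sec1}

Let $(N,\varphi)$ be a second von Neumann algebra with a normal faithful semifinite trace, and let $(\xi_k)$ be a sequence in $L_2(\varphi)$. We write $S(x)=\sum\xi_k\otimes x_k$ and identify $M$ with $1\otimes M$. We assume that
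\begin{equation}\label{bessel}
\|S(y)\|_2^2\le\sum\|y_k\|_2^2
\end{equation}
for all finite sequences $y$ in $L_2(\tau)$. This holds in particular when $(\xi_k)$ is orthonormal. As in \cite{P,PR}, we consider the property
\[
(K_q)\qquad |||x|||_q\le\beta_q\|S(x)\|_q\quad\text{for all finite sequences $x$ in $L_q(\tau)$},
\]
where $\beta_q$ is a constant, and the right side is infinite unless $S(x)\in L_q(\varphi\otimes\tau)$.

\begin{thm}\label{main}
Let $0<p<q<2$. Under the assumption \eqref{bessel}, $(K_q)$ implies $(K_p)$, with
\[
\beta_p\lesssim\beta_q^{\frac{q(2-p)}{p(2-q)}}.
\]
\end{thm}

\begin{cor}\label{cor}
The inequality \eqref{kh} holds for all $0<p<2$, with $\beta_p$ depending only on $p$. So does its analogue for independent standard Gaussian or Steinhaus variables, for free Haar unitaries and for free standard semicircular variables.
\end{cor}

We need H\"older's inequality for $|||\cdot|||_p$. This is in substance the first step of \cite{P}, where it is proved by complex interpolation. The spectral theorem is enough.

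\begin{lem}\label{mult}
Let $0<p<q<2$ and $\frac1r=\frac1p-\frac1q$. For $w\in L_r(\tau)_+$ and a finite sequence $z$ in $L_q(\tau)$,
\[
|||wz|||_p+|||zw|||_p\lesssim\|w\|_r\,|||z|||_q .
\]
\end{lem}

\begin{proof}
Taking adjoints, it suffices to treat $wz$. If $z=a+b$, then $\|wb\|_{p,\row}\le\|w\|_r\|b\|_{q,\row}$ by H\"older. So it suffices to show that $|||wa|||_p\le2$ when $\|w\|_r=\|a\|_{q,\col}=1$.

The operators $f=w^r$ and $g=(\sum a_k^*a_k)^{q/2}$ have trace $1$. The polar decomposition of the column $a$ gives $a_k=u_kg^{1/q}$ with $\sum u_k^*u_k\le1$. Put $y_k=u_kg^{1/2}$ and $\alpha=\frac1p-\frac12>\frac1r$. Then $\sum\|y_k\|_2^2\le1$. Left multiplication by $f$ and right multiplication by $g$ are positive self-adjoint operators $L_f,R_g$ on $L_2(\tau)$ with commuting spectral measures. The function
\[
\psi(s,t)=\frac{s^{1/r}\,t^{\alpha-1/r}}{s^\alpha+t^\alpha},\qquad \psi(0,0)=0,
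\]
is bounded by $1$ on $[0,\infty)^2$. Thus $y_k'=\psi(L_f,R_g)y_k$ satisfies $\sum\|y'_k\|_2^2\le1$ and
\[
wa_k=f^{1/r}y_k\,g^{\alpha-1/r}=y_k'g^\alpha+f^\alpha y_k'.
\]
(For unbounded $f,g$, check the last equality after multiplying by $1_{[0,j]}(f)$ on the left and $1_{[0,j]}(g)$ on the right, and let $j\to\infty$.) By H\"older, $\|y'g^\alpha\|_{p,\col}\le1$ and $\|f^\alpha y'\|_{p,\row}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $|||x|||_p=1$ and that $S=S(x)$ is in $L_p$. Choose $x=a+b$ with $\|a\|_{p,\col}+\|b\|_{p,\row}\le2$, and set
\[
d=\Big(\sum a_k^*a_k+\sum b_kb_k^*\Big)^{\frac12},\qquad
g_n=1_{[0,2^n]}(d),\qquad S_n=g_nSg_n\qquad(n\in\mathbb Z).
\]
By \eqref{tri} in $L_{p/2}$ we have $\tau(d^p)\lesssim1$. Moreover, by \eqref{bessel},
\begin{equation}\label{l2}
\|S_n\|_2^2\le\sum_k\|g_nx_kg_n\|_2^2\le2\sum_k\big(\|a_kg_n\|_2^2+\|g_nb_k\|_2^2\big)=2\tau(g_nd^2)<\infty .
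\end{equation}
We keep the three-step pattern of \cite{P}, but we apply it to the quantities
\[
\Sigma_q=\sum_{n\in\mathbb Z}2^{n(p-q)}\|S_n\|_q^q,\qquad
\Sigma_2=\sum_{n\in\mathbb Z}2^{n(p-2)}\|S_n\|_2^2 .
\]

\begin{stp}\label{s1}
We have $1\lesssim\beta_q^q\,\Sigma_q$.
\end{stp}

The projections $e_n=g_n-g_{n-1}$ are mutually orthogonal. Let $\frac1r=\frac1p-\frac1q$ and fix $m\ge1$. With all sums running over $-m<n\le m$, put
\[
w=\sum2^{np/r}e_n,\qquad z=\sum2^{-np/r}e_nxg_n,\qquad z'=\sum2^{-np/r}g_{n-1}xe_n .
\]
Then $\tau(w^r)=\sum2^{np}\tau(e_n)\le2^p\tau(d^p)\lesssim1$. By \eqref{l2}, $z$ and $z'$ are sequences in $L_p\cap L_2\subset L_q$. Since $e_nxg_n+g_{n-1}xe_n=g_nxg_n-g_{n-1}xg_{n-1}$, we have
\[
wz+z'w=g_mxg_m-g_{-m}xg_{-m}.
\]
By orthogonality, $|S(z)|^2=\sum2^{-2np/r}|e_nS_n|^2$. As $pq/r=q-p$, the inequality \eqref{tri} in $L_{q/2}$ gives $\|S(z)\|_q^q\le\Sigma_q$. The same argument applied to $S(z')^*$ gives $\|S(z')\|_q^q\le\Sigma_q$. Hence Lemma \ref{mult} and $(K_q)$ yield
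\[
|||g_mxg_m-g_{-m}xg_{-m}|||_p\lesssim|||z|||_q+|||z'|||_q\le2\beta_q\Sigma_q^{1/q}.
\]
Let $m\to\infty$. Then $g_mx_kg_m\to x_k$ in $L_p$, because $\tau(1-g_m)\to0$. Also $g_{-m}x_kg_{-m}\to0$ in $L_p$, because $\|a_kg_{-m}\|_p$ and $\|g_{-m}b_k\|_p$ are at most $\|dg_{-m}\|_p$. Thus $1=|||x|||_p\lesssim\beta_q\Sigma_q^{1/q}$.

\begin{stp}\label{s2}
We have $\Sigma_2\lesssim1$.
\end{stp}

For $\lambda>0$ we have $\lambda^2\sum_{2^n\ge\lambda}2^{n(p-2)}\lesssim\lambda^p$. So \eqref{l2} gives $\Sigma_2\lesssim\tau(d^p)\lesssim1$.

\begin{stp}\label{s3}
For every $K>0$ we have $\Sigma_q\lesssim K^{q-2}\Sigma_2+K^{q-p}\|S\|_p^p$.
\end{stp}

Fix $t>0$, and put $\sigma_n=\mu_t(S_n)$ and $\sigma=\mu_t(S)$. Since $S_n$ is a compression of $S$, we have $\sigma_n\le\sigma$. Distinguishing the cases $\sigma_n>K2^n$ and $\sigma_n\le K2^n$, we get
\[
2^{n(p-q)}\sigma_n^q\le K^{q-2}\,2^{n(p-2)}\sigma_n^2+2^{n(p-q)}\min\{\sigma,K2^n\}^q .
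\]
The last term vanishes if $\sigma=0$. Otherwise its sum over $n$ is
\[
K^q\sum_{2^n\le\sigma/K}2^{np}+\sigma^q\sum_{2^n>\sigma/K}2^{n(p-q)}\lesssim K^{q-p}\sigma^p .
\]
Summing over $n$ and integrating over $t$ proves Step \ref{s3}.
\medskip

Altogether, there is a constant $C=C(p,q)$ such that
\[
1\le C\beta_q^q\big(K^{q-2}+K^{q-p}\|S\|_p^p\big)\qquad(K>0).
\]
Choose $K$ with $K^{2-q}=2C\beta_q^q$. Then $1\le K^{2-p}\|S\|_p^p$, which is the announced inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The range $1<p<2$ is classical (see \cite{LP,LPP,P}), and Theorem \ref{main} gives the rest. To make the case $0<p<1$ independent of these references, we recall the usual proof of $(K_{4/3})$.

Each of the listed sequences is orthonormal. Its moments $\varphi(\xi_i^*\xi_j\xi_k^*\xi_l)$ have modulus at most $3$, and vanish unless the indices are equal in pairs. Since $|\tau((y_i^*y_j)^2)|\le\|y_i^*y_j\|_2^2=\tau(y_iy_i^*y_jy_j^*)$, expanding $\|S(y)\|_4^4$ gives
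\[
\|S(y)\|_4^4\le3\big(\|y\|_{4,\col}^4+2\|y\|_{4,\row}^4\big).
\]
Therefore
\[
\Big|\sum\tau(y_k^*x_k)\Big|=\big|\varphi\otimes\tau\big(S(y)^*S(x)\big)\big|
\le\sqrt3\,\max\{\|y\|_{4,\col},\|y\|_{4,\row}\}\,\|S(x)\|_{4/3}.
\]
The maximum is the norm dual to $|||\cdot|||_{4/3}$, so $(K_{4/3})$ holds with constant $\sqrt3$.
\end{proof}

\begin{rem}
When $\varphi(1)=1$ and $(\xi_k)$ is orthonormal, the other half $\|S(x)\|_p\lesssim|||x|||_p$ of the Khintchine inequalities is immediate. The conditional expectation of $S(a)^*S(a)$ onto $M$ is $\sum a_k^*a_k$, so Jensen's inequality for $t\mapsto t^{p/2}$ gives $\|S(a)\|_p\le\|a\|_{p,\col}$, and likewise for rows.
\end{rem}

\begin{rem}
Several ingredients have precedents. Dirksen and Ricard \cite{DR} and Cadilhac \cite{C} apply a known Khintchine inequality to sequences cut by projections; in \cite{C} this serves to pass from $(K_p)$ to larger exponents. The dyadic partition of Step \ref{s1} is used in \cite{R1} to estimate Schur multipliers. The splitting in Step \ref{s3} is that of the Marcinkiewicz interpolation theorem, in a pointwise form close to Oru's lemma on Gagliardo--Nirenberg inequalities (see \cite{BM}). The simplification comes from extrapolating with $\Sigma_q$, whose terms are compressions of $S$ itself.
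\end{rem}

\section{The H\"older type inequality}\label{sec2}

Let $0<p<2$, $p<s\le\infty$ and $0<\theta<1$. In this section
\[
\alpha=\frac1p-\frac1s,\qquad\frac1q=\frac{1-\theta}p+\frac\theta s .
\]
The following is Theorem 2.1 of \cite{PR}. It is proved there for $p<1$, with the indication that the proof is valid for $p<2$.

\begin{thm}\label{holder}
Let $0<R<p$. Let $x\in L_s(\tau)$, let $f\in L_1(\tau)_+$ with $\|f\|_1\le1$, and let $V,W\in M$ be unitaries commuting with $f$. Then
\begin{equation}\label{ho}
\big\|xWf^{\alpha(1-\theta)}+Vf^{\alpha(1-\theta)}x\big\|_q\lesssim
\big\|xWf^\alpha+Vf^\alpha x\big\|_p^{\frac R2(1-\theta)}\,\|x\|_s^{1-\frac R2(1-\theta)}.
\end{equation}
\end{thm}

We put $\eta=1-\theta$ and $h(\zeta)=\zeta|\zeta|^{\eta-1}$ for $\zeta\in\mathbb C$, with $h(0)=0$.

\begin{rem}
Here is the idea. For the normal operators $A=Vf^\alpha$ and $B=-Wf^\alpha$, we must bound $h(A)x-xh(B)$ in terms of $Ax-xB$. If the latter is small, the graph of $x$ is almost invariant under $B\oplus A$. The projection onto this graph is bounded, however large $x$ is, and this lets us work in $L_2$. There two classical facts are available. The off-diagonal corners of a normal operator have the same $L_2$-norm (see \cite{BC}), and Lipschitz functions preserve $L_2$-estimates for commutators (see \cite{K}). We include their proofs. Viewing an intertwining operator through its graph is also an old device.
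\end{rem}

\begin{lem}\label{corner}
Let $X=[X_{ij}]\in M_2(M)$ be normal, with support of finite trace. Then for all $t>0$
\[
\mu_t\big(h(X)_{21}\big)\le2\big(t^{-1/2}\|X_{21}\|_2\big)^\eta .
\]
\end{lem}

\begin{proof}
Comparing the traces of the upper left entries of $X^*X=XX^*$ gives $\|X_{12}\|_2=\|X_{21}\|_2$. So, with $P=\mathrm{diag}(1,0)$, we have $\|[X,P]\|_2=\sqrt2\,\|X_{21}\|_2$. The same holds for $k(X)$ whenever $k:\mathbb C\to\mathbb C$ is $\ell$-Lipschitz and $k(0)=0$.

Let $E$ be the support of $X$. In both commutators we may replace $P$ by $P'=P-(1-E)P(1-E)$, which is in $L_2$. The left and right multiplications $L_X,R_X$ are commuting normal operators on $L_2$, so the spectral theorem gives
\[
\|(k(L_X)-k(R_X))P'\|_2\le\ell\,\|(L_X-R_X)P'\|_2 .
\]
This says that $\|k(X)_{21}\|_2\le\ell\|X_{21}\|_2$.

Given $\kappa>0$, take $k(\zeta)=\zeta\max\{|\zeta|,\kappa\}^{\eta-1}$. This function is continuous, and its differential has norm at most $\kappa^{\eta-1}$ off the circle $|\zeta|=\kappa$, so we can take $\ell=\kappa^{\eta-1}$. Also $|h-k|\le\kappa^\eta$. Hence
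\[
\mu_t\big(h(X)_{21}\big)\le\kappa^\eta+t^{-1/2}\|k(X)_{21}\|_2\le\kappa^\eta+\kappa^{\eta-1}t^{-1/2}\|X_{21}\|_2 .
\]
Now let $\kappa$ decrease to $t^{-1/2}\|X_{21}\|_2$.
\end{proof}

\begin{lem}\label{graph}
Let $A,B\in M$ be normal, of norm at most $\rho$, with supports of finite trace. Let $t>0$, and let $y$ be $\tau$-measurable with $\mu_t(y)\le1$. Then
\[
\mu_{3t}\big(h(A)y-yh(B)\big)\le4\Big(\frac1t\int_0^\infty\min\{\rho,\mu_u(Ay-yB)\}^2\,du\Big)^{\frac\eta2}.
\]
\end{lem}

\begin{proof}
Let $c=(1+y^*y)^{-1/2}$ and $c'=(1+yy^*)^{-1/2}$, so that $yc=c'y$. Put
\[
U=\begin{bmatrix}c&-y^*c'\\ yc&c'\end{bmatrix},\qquad
X=U^*\begin{bmatrix}B&0\\0&A\end{bmatrix}U .
\]
Then $U$ is a unitary of $M_2(M)$, so Lemma \ref{corner} applies to $X$. Multiplying out,
\[
X_{21}=c'(Ay-yB)c,\qquad h(X)_{21}=c'\big(h(A)y-yh(B)\big)c .
\]
The first formula and $\|X\|_\infty\le\rho$ give $\mu_u(X_{21})\le\min\{\rho,\mu_u(Ay-yB)\}$. Since $\mu_t(c^{-1})$ and $\mu_t(c'^{-1})$ are at most $\sqrt2$, the second formula and \eqref{mu} give $\mu_{3t}(h(A)y-yh(B))\le2\mu_t(h(X)_{21})$. We conclude by Lemma \ref{corner}.
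\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
We may assume that the support of $f$ has finite trace. Indeed, if $f$ is replaced by $f1_{(\varepsilon,\infty)}(f)$, both sides of \eqref{ho} converge to their original values as $\varepsilon\to0$, by H\"older. Put
\[
a=f^\alpha,\qquad T=xWa+Vax,\qquad Z=xWa^\eta+Va^\eta x,\qquad\gamma=R\eta/2<\eta .
\]
Fix $t>0$ and $\lambda>\mu_t(x)$. The projection $e=1_{[0,\mu_t(a)]}(a)$ commutes with $a,V,W$, and $\tau(1-e)\le t$. Since $Z-eZe=(1-e)Z+eZ(1-e)$, we have $\mu_{5t}(Z)\le\mu_{3t}(eZe)$ by \eqref{mu}.

Apply Lemma \ref{graph} to $A=Vae$, $B=-Wae$ and $y=exe/\lambda$. Here $Ay-yB=eTe/\lambda$ and $h(A)y-yh(B)=eZe/\lambda$, so
\[
\mu_{5t}(Z)\le4\lambda\Big(\frac1t\int_0^\infty\min\{\mu_t(a),\mu_u(T)/\lambda\}^2\,du\Big)^{\frac\eta2}.
\]
We bound the integrand by $\mu_t(a)^{2-R}(\mu_u(T)/\lambda)^R$ for $u\le t$, and by $(\mu_u(T)/\lambda)^2$ for $u>t$. Letting $\lambda$ decrease to $\mu_t(x)$, we obtain
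\begin{equation}\label{point}
\mu_{5t}(Z)\le4\mu_t(a)^{\eta-\gamma}F(t)^\gamma\mu_t(x)^{1-\gamma}+4G(t)^\eta\mu_t(x)^{1-\eta},
\end{equation}
where
\[
F(t)=\Big(\frac1t\int_0^t\mu_u(T)^R\,du\Big)^{\frac1R},\qquad
G(t)=\Big(\frac1t\int_t^\infty\mu_u(T)^2\,du\Big)^{\frac12}.
\]
By Hardy's inequality, averaging over $(0,t)$ is bounded on $L_{p/R}(0,\infty)$, so $\|F\|_p\lesssim\|T\|_p$. Since $\mu(T)$ is non-increasing, $G(t)^2\le\sum_{j\ge0}2^j\mu_{2^jt}(T)^2$. As $p<2$, this gives
\[
\|G\|_p^p\le\sum_{j\ge0}2^{j(\frac p2-1)}\|T\|_p^p\lesssim\|T\|_p^p .
\]
Finally, $\|a\|_{1/\alpha}\le1$ and
\[
(\eta-\gamma)\alpha+\frac\gamma p+\frac{1-\gamma}s=\frac\eta p+\frac{1-\eta}s=\frac1q .
\]
So H\"older's inequality on $(0,\infty)$ turns \eqref{point} into
\[
\|Z\|_q\lesssim\|T\|_p^\gamma\|x\|_s^{1-\gamma}+\|T\|_p^\eta\|x\|_s^{1-\eta}.
\]
Since $\|T\|_p\lesssim\|x\|_s$ and $\gamma<\eta$, the second term is at most a constant times the first. This proves \eqref{ho}.
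\end{proof}

\begin{rem}
Theorem \ref{holder} cannot extend to $p>2$ as it stands. For $M=\mathbb C^2$, $V=W=1$, $x=(1,0)$ and $f=(\varepsilon,1-\varepsilon)$, the inequality \eqref{ho} reads $\varepsilon^{\alpha\eta}\lesssim\varepsilon^{\alpha\eta R/2}$, which forces $R\le2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BC} R. Bhatia and M.-D. Choi, Corners of normal matrices, \emph{Proc. Indian Acad. Sci. Math. Sci.} 116 (2006), 393--399.

\bibitem{BM} H. Brezis and P. Mironescu, Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces, \emph{J. Evol. Equ.} 1 (2001), 387--404.

\bibitem{C} L. Cadilhac, Noncommutative Khintchine inequalities in interpolation spaces of $L_p$-spaces, \emph{Adv. Math.} 352 (2019), 265--296.

\bibitem{DR} S. Dirksen and \'E. Ricard, Some remarks on noncommutative Khintchine inequalities, \emph{Bull. Lond. Math. Soc.} 45 (2013), 618--624.

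\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{K} F. Kittaneh, On Lipschitz functions of normal operators, \emph{Proc. Amer. Math. Soc.} 94 (1985), 416--418.

\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, \emph{C. R. Acad. Sci. Paris} 303 (1986), 289--292.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, Non commutative Khintchine and Paley inequalities, \emph{Ark. Mat.} 29 (1991), 241--260.

\bibitem{P} G. Pisier, Remarks on the non-commutative Khintchine inequalities for $0<p<2$, \emph{J. Funct. Anal.} 256 (2009), 4128--4161.

\bibitem{PR} G. Pisier and \'E. Ricard, The non-commutative Khintchine inequalities for $0<p<1$, \emph{J. Inst. Math. Jussieu} 16 (2017), 1103--1123; arXiv:1412.0222.

\bibitem{R1} \'E. Ricard, Fractional powers on noncommutative $L_p$ for $p<1$, \emph{Adv. Math.} 333 (2018), 194--211.

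\bibitem{R2} \'E. Ricard, An $L_p$-inequality for anticommutators, arXiv:2012.02566.

\end{thebibliography}

\end{document}
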